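\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{claim}{Claim}[thm]
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}

\renewcommand{\labelenumi}{\textup{(\roman{enumi})}}
\newcommand{\del}{\backslash}
\newcommand{\spn}[1]{\langle #1\rangle}
\newcommand{\nfd}{(F_7^-)^*}
\newcommand{\agde}{\mathrm{AG}(2,3)\del e}
\DeclareMathOperator{\GF}{GF}
\DeclareMathOperator{\cl}{cl}

\begin{document}

\title[Four excluded minors for near-regularity]
{Four excluded minors for large weakly $4$-connected near-regular matroids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The class of near-regular matroids has ten excluded minors. We prove that a
sufficiently large weakly $4$-connected matroid is near-regular as soon as it
avoids four of them: $U_{2,5}$, $F_7$, $F_7^-$, and $\Delta_T(\agde)$. No three
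of the ten suffice. The main step is to show that a large $3$-connected ternary
matroid containing exactly one of $F_7^-$ and $\nfd$ has a $3$-separation with at
least five elements on each side.
\end{abstract}

\maketitle

\section{Introduction}

A matroid is \emph{near-regular} if it is representable over every field with at
least three elements, and is \emph{sixth-roots-of-unity} if it is representable
over $\GF(3)$ and $\GF(4)$. Both classes arise in Whittle's classification of
ternary matroids~\cite{Whi97}. Geelen, Gerards, and Kapoor~\cite{GGK} found the
excluded minors for the second. The answer for the first is due to Geelen, with
a proof by Hall, Mayhew, and Van Zwam~\cite{HMZ11}.

\begin{thm}\label{geelen}
A matroid is near-regular if and only if it has no $P_8$-minor and no minor in
any of the four sets
\begin{gather*}
\mathcal N_1=\{U_{2,5},U_{3,5}\},\qquad \mathcal N_2=\{F_7,F_7^*\},\qquad
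\mathcal N_3=\{F_7^-,\nfd\},\\
\mathcal N_4=\{\agde,\ (\agde)^*,\ \Delta_T(\agde)\}.
\end{gather*}
\end{thm}

(Here $\Delta_T$ is a $\Delta$-$Y$ exchange on a triangle.) Later work has gone
in two directions. One concerns larger classes, such as the $2$-regular and
dyadic matroids~\cite{BOSW,BP}. The other, which we pursue, asks how much of the
list is really needed. Results of Geelen, Oxley, Vertigan, and
Whittle~\cite{GOVW} and of Hall, Mayhew, and Van Zwam~\cite{HMZ13} together show
that six of the ten matroids suffice for large $3$-connected matroids. By
growing long fans, the authors of~\cite{HMZ13} also show that neither member of
$\mathcal N_3$ can be omitted at that level of connectivity.

We prove that $3$-separations are the only reason for needing both.

\begin{thm}\label{nonfano}
Let $M$ be a $3$-connected ternary matroid with at least $10^{56}$ elements. If
exactly one of $F_7^-$ and $\nfd$ is a minor of $M$, then $M$ has a
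$3$-separation with at least five elements on each side.
\end{thm}

Following Geelen and Zhou~\cite{GZ}, we call a $3$-connected matroid \emph{weakly
$4$-connected} if it has no such separation. Every internally $4$-connected
matroid has this property. Our main result is the following.

\begin{thm}\label{main}
Let $M$ be a weakly $4$-connected matroid with at least $10^{56}$ elements.
\begin{enumerate}
\item $M$ is sixth-roots-of-unity if and only if it has no minor isomorphic to
$U_{2,5}$, $F_7$, or $F_7^-$.
\item $M$ is near-regular if and only if it has no minor isomorphic to
$U_{2,5}$, $F_7$, $F_7^-$, or $\Delta_T(\agde)$.
\end{enumerate}
In each list, any of the matroids may be replaced by their duals.
\end{thm}

The lengths of both lists are optimal, even for internally $4$-connected
matroids.

\begin{thm}\label{optimal}
For each $i\in\{1,2,3,4\}$ there are infinitely many internally $4$-connected
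matroids that have a minor in $\mathcal N_i$, but contain none of the matroids
of Theorem~\ref{geelen} outside $\mathcal N_i$.
\end{thm}

The constant $10^{56}$ comes from a wasteful pigeonhole argument, and we do not
determine the exceptions below it. Nor do we decide whether $\Delta_T(\agde)$
can be replaced by $\agde$ in Theorem~\ref{main}.

Here is a sketch of the proof of Theorem~\ref{nonfano}. The model is Seymour's
treatment of $R_{12}$ in~\cite{Sey80}: we find a separation in a minor and show
that no other element can destroy it. Our minor consists of a fixed five-point
plane, together with a large set, called a side, attached along a line of that
plane. Small sides can be blocked in sporadic ways. The point of
Sections~\ref{sec:bridges} and~\ref{sec:setup} is that a single new element can
disturb only a bounded part of a side, however large the side is. In
Section~\ref{sec:reduction} we find a large side and deduce the theorem.
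Theorems~\ref{main} and~\ref{optimal} are proved in
Section~\ref{sec:conclusion}; the former uses Theorem~\ref{geelen}, by way
of~\cite{HMZ13}. Our terminology follows Oxley~\cite{Oxl}.

\section{Preliminaries}

Until Section~\ref{sec:conclusion}, a matroid is a family of vectors over
$\GF(3)$, which we rescale freely. The span of $X$ is $\spn X$. Points, lines,
and planes are subspaces of dimension one, two, and three. Contraction is
passage to a quotient space, and vectors keep their names there. If the ground
set is $E$, then
\[
\lambda(X)=\dim(\spn X\cap\spn{E-X})=r(X)+r^*(X)-|X|.
\]
We write $N$ for $F_7^-$.

\subsection{Rows and columns}
Let $M_0=M/C\del D$, with $C$ independent and $D$ coindependent. We call the
elements of $C$ \emph{rows} and those of $D$ \emph{columns}. For $e\in C\cup D$,
let $M_0+e$ be the minor in which $e$ is retained. Once a complement of $\spn C$
is fixed, each element $f\notin C$ has a unique expression
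\begin{equation}\label{display}
f=\pi(f)+\sum_{x\in C}\rho_x(f)\,x
\end{equation}
with $\pi(f)$ in that complement. A row $x$ \emph{breaks} a circuit of $M_0$ if
the circuit is independent in $M_0+x$.

We say that $e$ \emph{respects} $X\subseteq E(M_0)$ if
$\lambda_{M_0+e}(X)=\lambda_{M_0}(X)$. For a column this means that
$e\in\spn{E(M_0)-X}$ in $M_0+e$. For a row it means that $e\notin\spn X$ in
$M_0+e$, or equivalently that $\rho_e$ is linear on $X$. An element respecting
$X$ respects all subsets of $X$.

\begin{lem}\label{respect}
If all rows and columns respect $X$, then $\lambda_M(X)=\lambda_{M_0}(X)$.
\end{lem}

\begin{proof}
Each $\rho_x$ annihilates every dependency of $X$ in $M_0$, so
$r_M(X)=r_{M_0}(X)$. Dually, $r^*_M(X)=r^*_{M_0}(X)$.
\end{proof}

The \emph{graph} of~\eqref{display} joins $x$ to $f$ when $\rho_x(f)\neq0$.
Suppose that $x_1,f_1,x_2,\ldots,f_{k-1},x_k$ is an induced path, with each
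$x_i$ a row and each $\pi(f_i)=0$. Replacing $x_2,\ldots,x_k$ by
$f_1,\ldots,f_{k-1}$ changes neither $\spn C$ nor $\pi$. The new $\rho_{x_1}$ is
a combination of the old $\rho_{x_1},\ldots,\rho_{x_k}$ with all coefficients
nonzero. We call this \emph{merging} the path.

\subsection{Pieces}
Let $(Y,W)$ partition a connected matroid, with $Y\neq\emptyset$. If two subsets
of $W$ with $\lambda=1$ intersect, then submodularity shows that their union and
intersection also have $\lambda=1$. So the maximal such subsets partition $W$.
They are the \emph{pieces} of $W$.

A set $P$ with $\lambda(P)=1$ has a \emph{basepoint} $b_P$, which spans
$\spn P\cap\spn{E-P}$. To \emph{reduce} $P$, contract a hyperplane of
$P\cup b_P$ that avoids $b_P$, and delete all but one of the remaining elements
of $P$. This replaces $P$ by $b_P$. Reducing every piece gives a minor
$Y\cup\overline W$ in which $\overline W$ is \emph{reduced}, meaning that
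$\lambda(X)\geq\min\{|X|,2\}$ for all $X\subseteq\overline W$. These notions are
self-dual.

\begin{lem}\label{twoways}
Let $\lambda(P)=1$, and let $f=f_P+f'$ be an additional vector with
$f_P\in\spn P$ and $f'\in\spn{E-P}$. Reducing $P$ turns $f$ into $f'+\mu b_P$ for
some scalar $\mu$. If $f$ does not respect $P$, then at least two values of
$\mu$ can be obtained.
\end{lem}

\begin{proof}
We have $\mu=\varphi(f_P)$, where $\varphi$ is the functional that vanishes on
the chosen hyperplane and has $\varphi(b_P)=1$. As $P\cup b_P$ is connected, its
cocircuits through $b_P$ span its cocycle space. So if $\mu$ is constant, then
$f_P=\mu b_P$.
\end{proof}

\subsection{The non-Fano matroid}
Fix independent vectors $e_1,\ldots,e_4$, and put
\begin{gather*}
L=\spn{e_1,e_2},\qquad p=e_1+e_2,\qquad q=e_1-e_2,\\
Z=\{e_3\pm e_1,\ e_3\pm e_2\},\qquad Y_1=Z\cup\{q\}.
\end{gather*}
Removing a line $L'$ from a plane leaves an affine plane, whose directions are
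the points of $L'$. A parallelogram there has two \emph{side directions}. For
example, $Z$ is a parallelogram with side directions $p$ and $q$. A \emph{triad
along $L'$} consists of three vectors outside the plane whose differences span
$L'$. These differences give three distinct points of $L'$, the
\emph{directions} of the triad.

\begin{lem}\label{recognize}\leavevmode
\begin{enumerate}
\item Extending $M(K_4)$ by a point of its plane on none of its three-point
lines gives $N$. In particular, a parallelogram, its side directions, and a
third point of $L'$ form a copy of $N$.
\item Coextending $M(K_4)$ by a row that breaks all four triangles gives $N^*$.
In particular, a parallelogram and a triad along $L'$ whose directions include
both side directions form a copy of $N^*$.
\end{enumerate}
\end{lem}

\begin{proof}
Represent $M(K_4)$ by $Z\cup\{p,q\}$. The points on none of its three-point
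lines are $e_1,e_2,e_3$, and each gives $N$. This proves (i), and the first
assertion of (ii) is its dual. For the second, contract the element of the triad
that turns the other two into the side directions.
\end{proof}

\begin{lem}\label{exchange}
Let $N+x$ be a connected single-element extension or coextension of $N$ with no
$N^*$-minor. Then some $y\in E(N)$ can be deleted or contracted, respectively,
to leave a copy of $N$.

Moreover, suppose that two such coextensions have rows that agree on $E(N)-a$,
are not linear on that set, and differ at $a$. Then in one of them we can take
$y\neq a$.
\end{lem}

\begin{proof}
Any two of the six three-point lines of $N$ meet in an element of $N$. Call an
element \emph{diagonal} if it is on just two of these lines. Each line contains
one diagonal element, whose deletion leaves $M(K_4)$.

If $x$ is a column not parallel to an element of $N$, then it lies on exactly
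one of the six lines. Delete the diagonal element of that line and apply
Lemma~\ref{recognize}(i).

Let $x$ be a row. By Lemma~\ref{recognize}(ii), no diagonal element lies on all
the unbroken lines. So two unbroken lines meet in an element that is not
diagonal. We may take $N=Y_1\cup\{e_1,p\}$, where $Y_1$ is the union of these
lines, and subtract a linear functional so that $\rho_x$ vanishes on $Y_1$. If
$\rho_x$ vanishes at one of $e_1$ and $p$, then $x$ is in series with the other,
which we take as $y$. Otherwise $x$ forms a triad along $L$ with these two
elements. Its third direction is $e_2$ or $q$, according to the sign of
$\rho_x(p)/\rho_x(e_1)$. Lemma~\ref{recognize}(ii) excludes $q$, so contracting
the element $p$ leaves a copy of $N$.

For the final assertion, if the first row leads to $y=a$, then it is of this
last kind with $a=p$. The second row must then vanish at $p$, and leads to
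$y=e_1$.
\end{proof}

\section{Bridges}\label{sec:bridges}

We say that $W$ is \emph{attached to $Y$ along $L$} if
$\spn W\cap\spn Y\subseteq L\subseteq\spn Y$. In that case
\begin{equation}\label{intrinsic}
\lambda(X)=\dim\bigl(\spn X\cap(L+\spn{W-X})\bigr)\qquad(X\subseteq W).
\end{equation}
Let $W/L$ be the matroid of $W$ in the quotient by $L$. Its components are the
\emph{bridges} of $W$. The \emph{guts} of $X\subseteq W$ is $\spn X\cap L$. We
say that $W$ \emph{sees} a point of $L$ if that point is the guts of a subset of
$W$, or equivalently of a circuit of $W/L$. In a reduced set, each bridge either
has guts $L$ or is a single point of $L$.

When taking minors of $W$ we contract only sets independent in $W/L$. This
leaves $Y$ unchanged and creates no new seen points. Reducing the pieces
preserves the set of seen points. In a \emph{rank-one minor} we contract all but
one element of a basis of $W/L$. The elements outside $L$ can then be scaled to
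lie in a coset $t+L$, and we call them \emph{affine points}.

A basis $B$ of $W/L$ serves as a set of rows in~\eqref{display}, with
$\pi(f)\in L$. The other elements of $W$ are then called columns.

\begin{lem}\label{triad}
Let $K$ be a bridge with guts $L$, and let $B$ be a basis of $K/L$. After
replacing $B$ by a basis with the same span, some row $x$ is nonzero on two
columns $g,g'$ with $\pi(g)$ and $\pi(g')$ independent. Thus contracting $B-x$
makes $\{x,g,g'\}$ a triad along $L$, and $K$ sees at least three points.
\end{lem}

\begin{proof}
The vectors $\pi(f)$ span $L$, and the graph is connected. Take a shortest path
between two columns with independent images under $\pi$. Its interior columns
have $\pi=0$. Merge its interior.
\end{proof}

\begin{lem}\label{twopoints}
If a bridge $K$ sees $p$ and $q$, then some rank-one minor of $K$ has a pair of
affine points with direction $p$ and a pair with direction $q$.
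\end{lem}

\begin{proof}
Take an ear decomposition of $K/L$ that starts from a circuit with guts $p$.
Stop at the first ear after which $q$ is seen, and contract that ear to one
element $f$. We obtain $K'\cup f$, where $K'/L$ and $(K'\cup f)/L$ are connected
and $K'$ sees $p$ but not $q$. There is a basis $B$ of $K'/L$ with
$\pi(f)=\pm q$.

We next arrange that some column $g$ has $\pi(g)=\pm p$. This is automatic if
$K'$ has guts $p$. Otherwise apply Lemma~\ref{triad} to $K'$. The resulting
triad has $p$ as a direction, since it does not have $q$. If $\rho_x(f)\neq0$,
then contracting $B-x$ finishes the proof. If $\rho_x(f)=0$, then exchanging $x$
with another element of the triad, if necessary, produces $g$ without changing
$\pi(f)$.

Now take a shortest path $f,x_1,f_1,\ldots,x_k,g$ in the graph. Contract its
interior columns and all rows not on it. The required pairs are $\{f,x_1\}$ and
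$\{g,x_k\}$.
\end{proof}

The next lemma is what makes our case-analysis finite.

\begin{lem}\label{circuit}
Let $K$ be a bridge with guts $L$ that fails to see some point of $L$. If
$\rho\colon K\to\GF(3)$ is not linear, then $\rho$ breaks a set that is a
circuit of both $K$ and $K/L$.
\end{lem}

\begin{proof}
Replace each $f\in K$ by $f+\rho(f)x$, where $x$ is a new vector, and put
$\Pi=L+\spn x$. The new family spans $\Pi$, and its quotient by $\Pi$ is
connected. Let $K'$ be a minimal minor with these two properties, contractions
being of sets independent modulo $\Pi$.

By minimality, no single-element contraction of $K'/\Pi$ is connected. Hence
every single-element deletion is connected, and minimality shows that $K'$ is
independent. Thus $(K'/\Pi)^*$ is connected of rank three, and all its
single-element deletions are disconnected. Every connected matroid of rank three
has a spanning circuit, so $(K'/\Pi)^*\cong U_{3,4}$.

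Therefore $K'$ consists of four distinct points in a coset of $\Pi$. Modulo $x$
they lie in a coset of $L$, which is a union of three lines in the unseen
direction. Two of the points lie on one of these lines, and so coincide modulo
$x$. Together with some contracted elements, they form the required circuit.
\end{proof}

For the rest of this section, $W$ is attached to $Z$ along $L$, and $Z\cup W$
has no $N^*$-minor. Call a triad along $L$ \emph{forbidden} if both $p$ and $q$
are among its directions. By Lemma~\ref{recognize}(ii), no minor of $W$ contains
one. A \emph{square} is a set $\{t,\,t+e_1,\,t+e_2,\,t+p\}$ with $t\notin L$. Its
diagonals are the lines $L_p=\spn{t,p}$ and $L_q=\spn{t+e_1,q}$.

\begin{lem}\label{square}
If the affine points of a rank-one minor include pairs with directions $p$ and
$q$, then they form a square.
\end{lem}

\begin{proof}
The intersection of the lines through the two pairs is unoccupied, or there is a
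forbidden triad. So the pairs form a square. Each remaining point of the affine
plane is joined in direction $p$ to a corner on $L_q$, and would complete a
forbidden triad.
\end{proof}

\begin{lem}\label{diagonals}
Suppose that a bridge $K$ of $W$ sees both $p$ and $q$. Then there are a square,
a partition $(K_p,K_q)$ of $K$, and an independent set $C\subseteq K$ with
$\spn K=L\oplus\spn t\oplus\spn C$, such that for $s\in\{p,q\}$:
\begin{enumerate}
\item $\spn{K_s}=L_s\oplus\spn{C\cap K_s}$, and contracting $C\cap K_s$ leaves
elements of $K_s$ at both corners on $L_s$;
\item $K_s$, regarded as attached along $L_s$, does not see $L_p\cap L_q$.
\end{enumerate}
Furthermore, no other bridge of $W$ has guts $L$.
\end{lem}

\begin{proof}
Lemmas~\ref{twopoints} and~\ref{square} give a rank-one minor $K/C$ whose affine
points form a square. Another bridge with guts $L$ would supply a triad along
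$L$. This is not forbidden, so has directions $e_1$ and $e_2$, and forms $N^*$
with the square. The last assertion follows.

Use $C$ as the rows in~\eqref{display}, scaling so that each $\pi(f)$ is a
corner or lies in $L$. By adding a multiple of a row $x$ to $t$, we can
\emph{shift} $\rho_x$ by a constant on the corner elements. Let $A_s$ consist of
the elements with $\pi(f)\in L_s-\{0\}$, and let $A_0$ consist of those with
$\pi(f)\in\{\pm e_1,\pm e_2\}$. A row is \emph{$s$-active} if no shift makes it
vanish on $A_s$.

In the next two claims we contract all rows but one, $x$. We choose elements
$k_0,k_1,k_2,k_3$ at the corners $t,\,t+e_1,\,t+e_2,\,t+p$, and write
$r_i=\rho_x(k_i)$. We use the symmetries of the square, and the following fact.
\begin{quote}
$(\dagger)$ If $r_0=r_1=0$, then there is no triad with directions $e_1$,
$t+e_2$, and $t+p$.
\end{quote}
Indeed, contracting $e_3+e_2\in Z$ supplies $e_2$ and $p$. The parallelogram
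$\{t,\,t+e_1,\,e_2,\,p\}$ has side directions $e_1$ and $t+p$ on the line of
such a triad, so Lemma~\ref{recognize}(ii) applies.

\begin{claim}\label{cl1}
No row is both $p$-active and $q$-active.
\end{claim}

\begin{proof}
If $x$ is $s$-active, then either $\rho_x(g_s)\neq0$ for some $g_s$ with
$\pi(g_s)=\pm s$, or the two elements $k_i$ on $L_s$ can be chosen with
different values. Suppose that $g_p$ exists, and contract $k_1$. Then $x$,
$g_p$, and either $g_q$ or $k_2$ form a forbidden triad. The case of $g_q$ is
symmetric.

So $r_0\neq r_3$ and $r_1\neq r_2$. The two pairs share a value, and we may
assume that $r_0=r_1=0$. If $r_2=r_3$, then $\{x,k_2,k_3\}$ contradicts
$(\dagger)$. If $r_2=-r_3$, then this set becomes a forbidden triad when $k_0$
is contracted.
\end{proof}

\begin{claim}\label{cl2}
A row that is nonzero on $A_0$ can be shifted to vanish on $A_p\cup A_q$.
\end{claim}

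\begin{proof}
We may assume that $g=e_1+x$ is an element. First we show that the $r_i$ are
equal, however the $k_i$ are chosen. If $r_3-r_0=-1$, then contracting $k_0$
makes $\{x,g,k_3\}$ forbidden. So $r_3-r_0\in\{0,1\}$, and likewise
$r_1-r_2\in\{0,1\}$. By Claim~\ref{cl1} and symmetry, assume that $r_1=r_2=0$.

If $r_0=r_3\neq0$, or if $(r_0,r_3)=(1,-1)$, then contracting $g$ gives affine
points that contradict Lemma~\ref{square}. If $(r_0,r_3)=(0,1)$, then
$\{x,g,k_3\}$ contradicts $(\dagger)$, and the case $(-1,0)$ is symmetric.

Thus we can shift $\rho_x$ to vanish on all corner elements. If it were nonzero
on another element $g'$ of $A_p\cup A_q$, then $\{x,g,g'\}$ would be a triad
along $L$. It would be forbidden, or would form $N^*$ with the square.
\end{proof}

Consider the components of the graph induced on $C\cup\{f:\pi(f)=0\}$. The
claims also apply to rows obtained by merging. So, by merging a shortest path,
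we see that no component contains both a $p$-active row and a $q$-active row.
Similarly, if a component contains a row that is nonzero on $A_0$, then all its
rows can be shifted to vanish on $A_p\cup A_q$. The union of $A_0$ with all such
components is then a proper separator of $K/L$, so $A_0=\emptyset$.

Let $K_q$ be the union of $A_q$ and the components containing a $q$-active row,
and let $K_p=K-K_q$. Shift the rows in $K_q$ to vanish on $A_p$, and those in
$K_p$ to vanish on $A_q$. This proves (i).

For (ii), suppose that $K_p$ sees $c=L_p\cap L_q$. It suffices to find a minor of
$K_p$ containing both $c$ and a corner, for these form a forbidden triad with a
corner from $K_q$. Choose a basis of $K_p/L_p$ for which some column projects to
$c$. We may assume that no column projects to a corner. If the bridge of that
column, relative to $L_p$, has guts $c$, then another bridge supplies a corner.
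Otherwise Lemma~\ref{triad} gives a triad whose directions are $c$, $p$, and a
corner, and we contract a suitable element of it. The argument for $K_q$ is the
same.
\end{proof}

\section{The setup}\label{sec:setup}

\begin{dfn}
A \emph{side} is a set attached along $L$ that has guts $L$ and does not see $q$.
\end{dfn}

We attach sides to $Y_1$, and also to
\[
Y_2=\{e_1+e_3,\ e_1+e_4,\ e_2+e_3,\ e_2+e_4,\ e_3+e_4\}.
\]
Put $H_1=N^*$ and $H_2=N$. We write $w^*$ for the vector representing $w$ in the
dual matroid.

\begin{lem}\label{dual}
Let $M=Y\cup W$, where $W$ is a side. Then, in suitable coordinates, $W^*$ is a
side in $M^*$. If $Y=Y_1$, then $M^*=Y_2\cup W^*$.
\end{lem}

\begin{proof}
The dependencies of $M^*$ are given by pairs of functionals, $\psi$ on $\spn Y$
and $\varphi$ on $\spn W$, that agree on $L$. So the vector
$\sum_{y\in Y}\psi(y)y^*=-\sum_{w\in W}\varphi(w)w^*$ depends only on the common
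restriction, and this identifies the dual space of $L$ with
$\spn{Y^*}\cap\spn{W^*}$. The guts of $X^*\subseteq W^*$ is then the annihilator
of the guts of $W-X$. Hence $W^*$ does not see the annihilator of $q$.

For $Y=Y_1$, represent the duals of $e_3+e_1$, $e_3-e_1$, $e_3+e_2$, $e_3-e_2$,
and $q$ by
\[
-(e_1+e_3),\quad e_1+e_4,\quad e_2+e_3,\quad -(e_2+e_4),\quad e_3+e_4.
\]
The three coordinate functionals give $e_1$, $-e_2$, and $0$. So the line of
attachment is $L$, and the annihilator of $q$ corresponds to $e_1-e_2=q$.
\end{proof}

A triad in a minor of a side has directions $e_1,e_2,p$. After scaling it is
\[
t_0,\qquad t_1=t_0-e_1,\qquad t_2=t_0+e_2.
\]

\begin{lem}\label{check}
Let $i\in\{1,2\}$, let $t_0\notin\spn{Y_i}$, and let $f=t_0+y$ with
$y\in\spn{Y_i}-L$. For $s\in L$ put $M_s=Y_i\cup\{t_0,t_1,t_2,f,s\}$. Then $M_p$
has an $H_i$-minor, and so does at least one of $M_{e_1}$ and $M_{e_2}$.
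\end{lem}

\begin{proof}
Suppose that $i=1$. Negating $e_3$ if necessary, let
$y=\alpha e_1+\beta e_2+e_3$. In each line of Table~\ref{tab}, contracting $x$
turns the six listed elements into $M(K_4)$, and $x$ breaks all four triangles.
So these seven elements form $N^*$.

\begin{table}[htb]
\[
\begin{array}{cccl}\hline
(\alpha,\beta)&s&x&\text{the other six elements}\\\hline
(0,0)&\text{any}&t_1&t_0,\ t_2,\ f,\ q,\ e_3-e_1,\ e_3+e_2\\
(-1,0)&\text{any}&t_1&t_2,\ f,\ e_3\pm e_1,\ e_3\pm e_2\\
(1,-1)&\text{any}&t_1&t_0,\ t_2,\ f,\ q,\ e_3+e_1,\ e_3-e_2\\
(-1,-1)&\text{any}&t_1&t_0,\ t_2,\ f,\ q,\ e_3\pm e_1\\
(1,0)&p&f&t_0,\ t_1,\ p,\ q,\ e_3\pm e_2\\
(-1,1)&p&t_1&t_0,\ f,\ p,\ q,\ e_3\pm e_1\\
(1,0)&e_1&t_1&t_2,\ f,\ e_1,\ q,\ e_3+e_1,\ e_3-e_2\\
(-1,1)&e_1&t_2&t_1,\ f,\ e_1,\ q,\ e_3+e_1,\ e_3-e_2\\\hline
\end{array}
\]
\caption{Copies of $N^*$ in $M_s$.}\label{tab}
\end{table}

The symmetry $(e_1,e_2)\mapsto(-e_2,-e_1)$ sends $(\alpha,\beta)$ to
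$(-\beta,-\alpha)$, and covers the remaining cases.

Now suppose that $i=2$. We first constrain a vector $v=(v_1,\ldots,v_4)$ for
which $Y_2\cup\{p,e_1,v\}$ has no $N$-minor. Let $\{j,k,l\}=\{2,3,4\}$.
Contracting $e_1+e_j$ and applying Lemma~\ref{recognize}(i) shows that
\[
\text{if } v_kv_l\neq0,\ \text{ then }\ v_1=v_j \iff v_k=v_l.
\]
Also $v\neq\pm(1,1,1,1)$ and $v\neq\pm(e_1-e_3)$, as we see by contracting $e_1$
or $e_2+e_4$, respectively. Therefore $(v_1,v_2)$ belongs to the set $A$ below,
where we write $2$ for $-1$.
\[
\begin{array}{c|ccc}
(v_3,v_4)&(1,0)&(1,1)&(1,2)\\\hline
A&\{00,10,01,12,22\}&\{00,22\}&\{10,20,12,21\}
\end{array}
\]
With $e_2$ in place of $e_1$ we get the set $A'$ of reversed pairs.

By interchanging $e_3$ and $e_4$, and negating $f$ and the $t_j$, we may assume
that the last two coordinates of $y$ are as in one of these three columns. Now
$t_1=t_0-\varepsilon e_1$ and $t_2=t_0+\varepsilon e_2$ with $\varepsilon=\pm1$.
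Let $y_j$ be the first two coordinates of $f-t_j$, so that
$y_1=y_0+(\varepsilon,0)$ and $y_2=y_0-(0,\varepsilon)$.

If $M_p$ has no $N$-minor, then contracting $t_0$, $t_1$, or $t_2$ gives
$y_0\in A\cap A'$, $y_1\in A$, and $y_2\in A'$. The first two conditions put us
in the first column, with $(y_0,y_1)$ equal to $(00,10)$, $(10,00)$, or
$(22,12)$. Then $y_2$ is $02$, $11$, or $20$, and none of these is in $A'$.

If neither $M_{e_1}$ nor $M_{e_2}$ has an $N$-minor, then
$y_1,y_2\in A\cap A'$. As $y_1-y_2=(\varepsilon,\varepsilon)$, we have
$\{y_1,y_2\}=\{00,22\}$. By the symmetry between $e_1$ and $e_2$, assume that
$y_1=00$. Then $\varepsilon=1$, and $f$ is $t_1+e_3$ or $t_1+e_3+e_4$.

In the first case contract $e_2+e_3$ and $e_3+e_4$. The rest of $Y_2$ supplies
$e_2,p,q$, and $\{t_0,t_1,t_2,f\}$ becomes a parallelogram with side directions
$e_2$ and $p$. In the second case contract $e_2+e_3$ and $e_2+e_4$. The rest of
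$Y_2$ supplies $e_2$ and $q$, and the side directions are $e_1$ and $e_2$. Either
way $M_{e_1}$ has an $N$-minor, by Lemma~\ref{recognize}(i).
\end{proof}

\begin{prop}\label{block}
Let $M=Y_i\cup W$, where $W$ is a reduced side, and let $J$ be the set of coloops
of $M|W$. Suppose that $f\in\spn{Y_i\cup W}-\spn W$, and that $M+f$ has no
$H_i$-minor. Then $f\in\spn{Y_i\cup J}$.
\end{prop}

\begin{proof}
In the dual, $f$ is a row $\rho$, and we must show that $\rho$ is linear on
$W^*-J^*$. The elements of $J^*$ are those of $W^*$ that lie on the line of
attachment. As $W^*$ is a reduced side, each of its other bridges has the whole
line as its guts.

Suppose that $\rho$ is not linear on one of these bridges. Lemma~\ref{circuit}
gives a set $D$ that is a cocircuit of both $M$ and $M|W$, with
$f\notin\spn{E(M)-D}$. Then $\spn{W-D}=\spn W\cap\spn{E(M)-D}\supseteq L$. Since
$W$ is reduced, $|D|\geq2$ and $\lambda(X)\geq2$ whenever
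$D\subseteq X\subseteq W$. By Tutte's Linking Theorem~\cite{Tut}, $M$ has a minor
on $D\cup Y_i$ in which $\lambda(D)=2$. So some $C\subseteq W-D$ is independent
in $W/L$ and satisfies $L\subseteq\spn{D\cup C}$.

Extend $C$ to a basis of $(W-D)/L$ and contract it. Now $D$ contains a triad
along $L$, the set $W-D$ contains two of the points $e_1,e_2,p$, and $f$ is as in
Lemma~\ref{check}. That lemma gives an $H_i$-minor, a contradiction.

Thus on each of these bridges $\rho$ extends to a functional. If the functionals
all agree on the line, then we are done. Otherwise take two bridges on which
they disagree, reduce each to a triad by Lemma~\ref{triad}, and delete the rest
of $W^*$. Then $\rho$ is not linear on the union of the triads. The triads have
the same directions, so after scaling one is a translate of the other.

Dualize again, as in the proof of Lemma~\ref{dual}. The side now consists of two
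skew triangles, and each pair of corresponding elements spans one of
$e_1,e_2,p$. So it can be written as
\[
u_1,\quad u_2,\quad u_1+u_2,\qquad u_1+e_1,\quad u_2+e_2,\quad u_1+u_2+p.
\]
Moreover $f=u+y$, where $0\neq u\in\spn{u_1,u_2}$ and $y\in\spn{Y_i}-L$.

If $u\neq\pm(u_1+u_2)$, then contracting $u_1+u_2$ gives a minor $M_p$ as in
Lemma~\ref{check}. So we may take $u=u_1+u_2$. Contracting $u_1+e_1$ then gives
$M_{e_1}$, and contracting $u_2$ gives $M_{e_2}$. In both, $t_1=u_1+u_2$ and
$f=t_1+y$. This contradicts Lemma~\ref{check}.
\end{proof}

\section{The reduction}\label{sec:reduction}

Throughout this section, $M$ is a $3$-connected ternary matroid with an
$N$-minor and no $N^*$-minor.

\begin{prop}\label{find}
Let $k\geq3$. If $|E(M)|>7+53(2k+3)^{34}$, then $M$ has a minor $Y_1\cup W$,
where $W$ is a reduced side with at least $k$ elements.
\end{prop}

\begin{proof}
Consider connected minors $M_0=R\cup P$ of $M$ in which $\lambda(P)=1$ and
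reducing $P$ gives a copy of $N$. Choose one with $|P|$ maximum. Let $a$ be the
basepoint of $P$, so that $N=R\cup a$.

\begin{claim}
$|P|>(2k+3)^{17}$.
\end{claim}

\begin{proof}
Take rows and columns for some $N$-minor, and let a basis of that minor span the
complement in~\eqref{display}. Call a row or column $g$ \emph{trivial} if it is
a loop or coloop of $N+g$. The nontrivial columns fall into at most $13$ parallel
classes when the rows are contracted. Dually, the nontrivial rows fall into at
most $40$ series classes. By Lemma~\ref{exchange}, any of these classes can
replace one element in a copy of $N$, so each has size at most $|P|$.

For nontrivial $g$, let $P_g$ be the union of $g$ with those components of the
graph on the trivial elements that are adjacent to $g$. The minor on
$E(N)\cup P_g$ is connected, has $\lambda(P_g)=1$, and reduces to $N+g$.
Lemma~\ref{exchange} again gives $|P_g|\leq|P|$. As $M$ is connected, the sets
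$P_g$ cover $E(M)-E(N)$. Hence $|E(M)|\leq7+53|P|^2$.
\end{proof}

Now take rows and columns for $M_0$. By maximality, a column spanned by $P$ is a
loop. Any other column has a \emph{type}, namely the point it spans in the
rank-two quotient by $P$. Dually, a row that is not a coloop has one of $13$
types. For each of these $17$ types $\tau$, let $M_\tau$ be the minor that
retains all elements of type $\tau$, and put $W_\tau=E(M_\tau)-R$.

\begin{claim}
For some $\tau$, at least $2k+4$ pieces of $W_\tau$ meet $P$.
\end{claim}

\begin{proof}
First, a piece $X$ that meets $P$ is contained in $P$. By duality it is enough
to show this for a column type. As $M_0$ is connected, the basepoint of $X$ lies
in $\spn P$. If $X$ contains a column $f$, write $f=u+w$ with
$u\in\spn{X\cap P}$ and $w\in\spn{E(M_0)-X}$. Then $w$ is a multiple of the
basepoint, so $f\in\spn P$, a contradiction.

If the claim fails, then two elements of $P$ lie in a common piece $X_\tau$ for
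every $\tau$. Put $X=\bigcap_\tau X_\tau$. Then $\lambda_{M_0}(X)=1$. Each
element of type $\tau$ respects $X_\tau$, and hence respects $X$. So
$\lambda_M(X)=1$ by Lemma~\ref{respect}, contrary to $3$-connectivity.
\end{proof}

Fix this $\tau$. If it is a column type, then $W_\tau$ is attached to $R$ along
a line through $a$.

Suppose that it is a row type. Some row $x$ of this type does not respect $P$, by
Lemma~\ref{respect}. By the dual of Lemma~\ref{twoways} and by
Lemma~\ref{exchange}, there is $y\in R$ such that $M_\tau/y$ has a copy of $N$ on
$(R-y)\cup\{a,x\}$. Thus $\lambda(W_\tau)=2$ in both $M_\tau$ and $M_\tau/y$.
Therefore $y\notin\spn{W_\tau}$, and contracting $y$ preserves the pieces.

In either case we have a minor $R'\cup W_\tau$, with $W_\tau$ attached along a
line $L$. Here $R'$ is part of a copy of $N$, and the other points of that copy
lie on $L$ and are seen by $W_\tau$. Let $W$ consist of $\overline{W_\tau}$
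together with any points of $R'$ on $L$ that it lacks. Then $W$ is reduced,
$|W|\geq2k+4$, and $W$ sees every point of $N$ on $L$.

\begin{claim}
The points of $N$ off $L$ include a parallelogram whose side directions are
points of $N$.
\end{claim}

\begin{proof}
If $L$ contains three points of $N$, take the other four. If it contains exactly
two, then they are diagonal, and we take the four elements that are not
diagonal.

Suppose that it contains just one. Since $N$ has no two disjoint triangles, the
other six points form the complement of a noncollinear triple in the affine
plane, say of $\{00,10,01\}$. They include $\{1,2\}^2$. Applying the symmetries
of the triple, we see that any three directions include both side directions of
a parallelogram on these six points. But $W$ has a bridge with guts $L$, so
Lemmas~\ref{triad} and~\ref{recognize}(ii) give an $N^*$-minor.
\end{proof}

So $M$ has a minor $Z\cup W$ in which $W$ sees $p$ and $q$. Note that negating
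$e_2$ interchanges these points.

Suppose that no bridge sees both. We may assume that the bridges not seeing $q$
contain at least half of $W$. Keep these, and use one other bridge to supply the
point $q$. By~\eqref{intrinsic}, what we have kept is a reduced side.

Otherwise apply Lemma~\ref{diagonals}. At most four elements of $W$ lie outside
$K$, so we may assume that $|K_p|\geq k$. Contract $C\cap K_q$ and one corner on
$L_q$. The other corner becomes $q$. The line $L_p$ is identified with $L$, and
$L_p\cap L_q$ with $q$. By Lemma~\ref{diagonals} and~\eqref{intrinsic}, $K_p$ is
now a reduced side.
\end{proof}

\begin{prop}\label{induce}
Suppose that $M$ has a minor $Y_1\cup W$, where $W$ is a reduced side with at
least $k\geq17$ elements. Then some $X\subseteq E(M)$ has $\lambda_M(X)\leq2$,
$|X|\geq k-12$, and $|E(M)-X|\geq5$.
\end{prop}

\begin{proof}
Among connected minors $M_1=Y_1\cup W$ in which $W$ is a side with at least $k$
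pieces, choose one with $|W|$ maximum. In $Y_1\cup\overline W$, put
\[
S=\cl(\cl^*(\cl(Y_1))).
\]
Each of the three operations keeps $\lambda\leq2$. Each adds at most four
elements, because $\overline W$ is reduced and a line has four points. Let $X$ be
the union of the pieces whose basepoints are not in $S$. Then
$\lambda_{M_1}(X)\leq2$ and $|X|\geq k-12$, and $X$ avoids $Y_1$. By
Lemma~\ref{respect}, it suffices to prove that every row and column $e$ for
$M_1$ respects $X$. We may assume that $M_1+e$ is connected.

\begin{claim}
If $e$ does not respect $Y_1$, then it respects $X$.
\end{claim}

\begin{proof}
Let $e$ be a column, so that $e\notin\spn W$. However we reduce the pieces,
Proposition~\ref{block} puts the image of $e$ in the span of $\cl^*(Y_1)$. If $e$
does not respect a piece $P$, then by Lemma~\ref{twoways} two such images differ
by $\pm b_P$. So $b_P\in\cl(\cl^*(Y_1))\subseteq S$. Thus $e$ differs from its
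image by a vector spanned by the pieces outside $X$, and $e\in\spn{E(M_1)-X}$.

If $e$ is a row, apply the same argument to $M_1^*=Y_2\cup W^*$, using
Lemma~\ref{dual} and the inclusion $\cl^*(\cl(Y_1))\subseteq S$.
\end{proof}

We may now assume that $W\cup e$ is attached to $Y_1$ along $L$ in $M_1+e$. It
has at least as many pieces as $W$, so by maximality it sees $q$. The bridge $K$
that sees $q$ contains $e$. Observe that a bridge of $W$ whose guts is a point
lies in a piece with basepoint on $L$, and hence avoids $X$.

Suppose that $K$ does not see $p$. Then in $M_1$ the set $K-e$ is a union of
bridges that see neither $p$ nor $q$. By Lemma~\ref{triad} and the observation,
$K\cap X=\emptyset$. If $e$ is a column, then $e\in L+\spn{K-e}$. If $e$ is a
row, then $e\notin\spn{W-K}$. In both cases $e$ respects $X$.

So $K$ sees $p$, and Lemma~\ref{diagonals} applies. By its last assertion and the
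observation, $X\subseteq K$. Note that $K_q$ has guts $q$.

Let $e$ be a row. As $W$ does not see $q$, the set $K_q\cup e$ has guts $L$. Thus
$e\notin\spn{K_q}$ and $e\in L+\spn{K_q}$. It follows that $e\in K_p$ and that
$e$ lies on $L_p$. In $M_1$, therefore, $K_p-e$ is a union of bridges with guts
$p$. Hence $X\subseteq K_q$, and $e$ respects $X$.

Finally, let $e$ be a column. As $W$ does not see $q$, we have $e\in K_q$, and
$\spn{K_q-e}$ meets $L_q$ in a single point other than $q$. Hence $K_q-e$ lies in
one piece $P$ of $W$, and $e\in L+\spn{K_q-e}$. It remains to show that
$b_P\in S$.

The set $E(M_1)-K_p$ has $\lambda\leq2$. By submodularity, so does its union with
all the pieces that meet it. In $Y_1\cup\overline W$ this union becomes
$T\cup b_P$, where $Y_1\subseteq T\subseteq\cl(Y_1)$. Since $\overline W$ is
reduced, $\lambda(T)=2$. Therefore $b_P\in\cl(T)\cup\cl^*(T)\subseteq S$.
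\end{proof}

\begin{proof}[Proof of Theorem~\ref{nonfano}]
By duality, assume that $M$ has an $N$-minor and no $N^*$-minor. Since
$7+53\cdot37^{34}<10^{56}$, Propositions~\ref{find} and~\ref{induce} apply with
$k=17$.
\end{proof}

\section{Conclusion}\label{sec:conclusion}

We no longer assume that matroids are ternary.

\subsection{The characterization}
We need the following known results.

\begin{thm}\label{known}
Let $M$ be a $3$-connected matroid.
\begin{enumerate}
\item \textup{\cite[Proposition~12.2.15]{Oxl}} If $M$ has rank and corank at
least three, then it has a $U_{2,5}$-minor if and only if it has a
$U_{3,5}$-minor.
\item \textup{\cite[Section~2]{HMZ13}} If $M$ has an $F_7$-minor but no minor in
$\mathcal N_1\cup\{F_7^*\}$, then $M\cong F_7$.
\item \textup{\cite[Theorem~1.5]{GOVW}} If $M$ has a $P_8$-minor but no minor in
$\mathcal N_1\cup\mathcal N_3$, then $M$ is a minor of the twelve-element matroid
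$S(5,6,12)$.
\item \textup{\cite[Section~2]{HMZ13}} If $M$ is sixth-roots-of-unity and has no
$\Delta_T(\agde)$-minor, then $M$ is near-regular, or one of $M$ and $M^*$ is
isomorphic to $\agde$ or $\mathrm{AG}(2,3)$.
\end{enumerate}
\end{thm}

\begin{proof}[Proof of Theorem~\ref{main}]
The conditions are necessary, and $\Delta_T(\agde)$ is self-dual. Suppose that
$M$ avoids one member of each of $\mathcal N_1$, $\mathcal N_2$, and
$\mathcal N_3$. Long lines and their duals are not weakly $4$-connected, so $M$
has rank and corank at least three.

By Theorem~\ref{known}(i) and (ii), and duality, $M$ has no minor in
$\mathcal N_1\cup\mathcal N_2$. Hence $M$ is ternary~\cite{Bix,Sey79}.
Theorem~\ref{nonfano} shows that $M$ has no minor in $\mathcal N_3$, and
Theorem~\ref{known}(iii) then excludes $P_8$. These seven matroids are the
excluded minors for the sixth-roots-of-unity
matroids~\cite[Corollary~1.4]{GGK}, so (i) holds. Now (ii) follows from
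Theorem~\ref{known}(iv).
\end{proof}

\subsection{The infinite families}
A simple matroid is internally $4$-connected if it has no four-point line and
every partition with $\lambda\leq2$ has a spanning part. We use this criterion
for the last three families below. The fourth is of the kind that Chen and
Pivotto~\cite{CP} call projective planar with a special triple.

\begin{proof}[Proof of Theorem~\ref{optimal}]
For $i=1$ take $U_{3,n}$ with $n\geq7$. For $i=2$ take the binary projective
geometries of rank at least four.

For $i=3$ take the ternary vectors $e_j\pm e_k$, where $1\leq j<k\leq n$ and
$n\geq4$. There is no four-point line. If two hyperplanes cover the matroid, then
one of them is spanned by the clique $\{e_j-e_k\}$. The other then contains the
spanning set $\{e_j+e_k\}$, which is impossible. So the criterion applies.

This matroid is signed-graphic and has an $F_7^-$-minor. It is representable over
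$\GF(3)$ and $\GF(5)$, which excludes $\mathcal N_1$, $\mathcal N_2$, and
$\mathcal N_4$. It remains to see that $P_8$ is not signed-graphic. As $P_8$ has
no triads, a signed graph for it would be loopless and $4$-regular on four
vertices. As $P_8$ is simple and has no triangles, that graph would be a doubled
$4$-cycle. But then contracting an edge would give $F_7^-$.

For $i=4$, let $G$ be a $4$-connected plane graph with a facial cycle
$x,y,x',y'$. There are infinitely many of these: delete an edge from any
$5$-connected triangulation. Form a graph with gains in $\mathbb Z_3$ as follows.
Give gain $1$ to the edges directed out of $x'$, give gain $0$ to all other
edges, and identify $x'$ with $x$. Then add edges $xy$ and $xy'$ of gain $2$, and
an edge $yy'$ of gain $1$.

An unbalanced cycle that avoids $x$ consists of the new edge $yy'$ and a
$y$--$y'$ path in $G$. An unbalanced cycle disjoint from it would come from an
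$x$--$x'$ path in $G$, contrary to planarity. So no two unbalanced cycles are
vertex-disjoint, and the lift and frame matroids coincide~\cite{Zas2}. The lift
matroid is representable over $\GF(3)$, and the frame matroid over
$\GF(4)$~\cite{Zas4}. Their common value $M$ is therefore sixth-roots-of-unity.

The matroid $M$ is simple and has no four-point line. It has $M(G)$ as a spanning
restriction, and $M(G)$ is vertically $4$-connected, so the criterion applies.
Finally, contract a $y$--$y'$ path of $G-\{x,x'\}$ to a single edge. Keep this
edge, the facial cycle, and the three new edges. We obtain a triangle with edge
multiplicities $3$, $3$, and $2$, in which parallel edges have distinct gains.
Its matroid is $\agde$.
\end{proof}

\end{document}
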